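\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of dimension compression]{A short proof of dimension
compression for homeomorphisms with exponentially integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hitruhin's bounds for the compression multifractal
spectrum and for dimension compression under planar homeomorphisms with
$p$-exponentially integrable distortion. It combines a length--area estimate at
a single point with an elementary density lemma, and it yields the stronger
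dimension bound that Hitruhin conjectured. Rotation and dimension expansion are
treated in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homeomorphism $f\colon\C\to\C$ of finite distortion such that
$e^{pK_f}$ is locally integrable, where $p>0$. Herron and Koskela \cite{HK}
showed that, for an absolute constant $\bar C$,
\begin{equation}\label{eq:HK}
|f(z+\lambda)-f(z)|\gtrsim e^{-\frac{\bar C}{p}\log^2(1/|\lambda|)}
\qquad\text{as }\lambda\to0 .
\end{equation}
The compression of sets is therefore measured with the gauge functions
\[
h_\beta(t)=e^{-\beta\sqrt{\log(1/t)}} .
\]
Zapadinskaya \cite{Zap} deduced from \eqref{eq:HK} that $H^s(A)>0$ implies
$H^{h_\beta}(f(A))>0$ when $\beta$ is a fixed multiple of $s\sqrt p$. By
examples of Clop and Herron \cite{CH}, the implication fails for
$\beta>2s\sqrt p/(2-s)$.

Hitruhin \cite{Hit} narrowed this gap for $s$ near $2$ by proving that strong
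compression is confined to small sets. His main result, \cite[Theorem~1]{Hit},
concerns a number $s\in(0,2)$ and a set $A$ at each point $z$ of which
\begin{equation}\label{eq:Hhyp}
|f(z+\lambda)-f(z)|\le e^{-\frac{\bar C(2-s)}{2p}\log^2(1/|\lambda|)}
\end{equation}
holds along some sequence $\lambda\to0$. The conclusion is
\begin{equation}\label{eq:Hdim}
\dim(A)\le 2-\kappa\,\bar C(2-s),\qquad \kappa=\frac{\tilde C}{\pi+2(e-1)} .
\end{equation}
Here $\tilde C$ is the constant in a lower bound for the modulus of a path
family. Any valid choice of the constants has $\bar C\ge1$ and
$\tilde C\le2/\pi$, as we check in Section~\ref{sec:ex}. In particular
$\kappa<1/10$. Our purpose is to give a simpler proof of this theorem, which
also removes the factor $\kappa$.

\begin{theorem}\label{thm:comp}
Let $f\colon\C\to\C$ be a homeomorphism with $p$-exponentially integrable
distortion, $p>0$, and let $0\le\sigma<2$. At $H^\sigma$-almost every point $z$,
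\begin{equation}\label{eq:comp}
\log\frac1{|f(z+\lambda)-f(z)|}\le
\frac{2-\sigma}{2p}\log^2\frac1{|\lambda|}+O\Big(\log\frac1{|\lambda|}\Big)
\qquad\text{as }\lambda\to0 .
\end{equation}
Consequently, if $\alpha>0$ and each $z\in A$ satisfies
$|f(z+\lambda)-f(z)|\le e^{-\alpha\log^2(1/|\lambda|)}$ along some sequence
$\lambda\to0$, then
\[
\dim(A)\le2-2p\alpha .
\]
\end{theorem}

A negative upper bound for the dimension means that the set is empty. Under the
hypothesis \eqref{eq:Hhyp} we obtain
\[
\dim(A)\le 2-\bar C(2-s).
\]
This contains \eqref{eq:Hdim} because $\kappa<1$. Because $\bar C\ge1$, it also
gives $\dim(A)\le s$, as conjectured in \cite{Hit}. The estimate
\eqref{eq:comp} translates directly into a statement on measures.

\begin{theorem}\label{thm:dim}
Let $f$ be as in Theorem~\ref{thm:comp}, let $0<s<2$, and put
$\beta=s\sqrt{2p/(2-s)}$. If $A\subset\C$ and $H^{h_\beta}(f(A))=0$, then
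$H^s(A)=0$.
\end{theorem}

In \cite[Theorem~2 and Section~4]{Hit} this is proved for $s$ near $2$ and
$\beta=s\sqrt{2p\kappa/(2-s+\epsilon)}$ with $\epsilon>0$. A smaller $\beta$
means a larger gauge, so that result is included in Theorem~\ref{thm:dim}.

Rotational spectra were studied for quasiconformal mappings in \cite{AIPS} and
for mappings with integrable distortion in \cite{HitInt}. In our setting,
rotation is controlled outside the same exceptional set as compression.

\begin{theorem}\label{thm:rot}
Let $f$ and $\sigma$ be as in Theorem~\ref{thm:comp}. At $H^\sigma$-almost every
point $z$,
\begin{equation}\label{eq:rot}
\limsup_{\lambda\to0}\frac{|\arg(f(z+\lambda)-f(z))|}{\log^2(1/|\lambda|)}
\le\frac{2-\sigma}{4p}.
\end{equation}
Consequently, a set on which this upper limit is at least $\gamma>0$ has
dimension at most $2-4p\gamma$.
\end{theorem}

Theorem~3 of \cite{Hit} is the bound \eqref{eq:Hdim} for
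$\gamma=(\pi\tilde C/2)^{1/2}\,\bar C(2-s)/p$, and it follows from ours since
$(8\pi\tilde C)^{1/2}\ge\tilde C\ge\kappa$. For $\sigma=0$ the estimates
\eqref{eq:comp} and \eqref{eq:rot} hold at every point, and their constants
$1/p$ and $1/(2p)$ are sharp. The second value was conjectured in
\cite{HitRot}.

Applying the argument to $f^{-1}$ recovers the expansion bound of
\cite[Theorem~5]{Hit}. As in that paper, this step uses a theorem of Gill
\cite{Gill} on the distortion of the inverse.

\begin{theorem}\label{thm:exp}
Let $f$ be as in Theorem~\ref{thm:comp} with $p>1$. Let $0<s<2$ and
$h(t)=\log^{-b}(1/t)$, where $0<b<ps/(2-s)$. If $H^h(A)<\infty$, then
$H^s(f(A))=0$.
\end{theorem}

We end the introduction by comparing the methods. The proof of \eqref{eq:Hdim}
in \cite{Hit}, which follows \cite{HitInt} and is the only earlier one we know,
works with many points at one scale. It selects strongly compressed segments
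near each point of $A$, and a packing lemma from \cite{HitInt} supplies many
separated segments of equal length. A path family is built around each segment.
The weighted modulus inequality and a lower bound for the modulus between two
continua then force the distortion to be large there.

We work with one point and all scales. The density lemma, which concerns only
the function $e^{pK_f}$, identifies the exceptional set in advance. At every
other point, one application of the Cauchy--Schwarz inequality gives
\eqref{eq:comp}. The selection of scales, the packing lemma and both modulus
estimates are no longer needed.

The tools themselves are classical. For the density lemma see
\cite[Section~2.4.3]{EG}, and Jensen's inequality has the same role as in
\cite{Hit}. Lemma~\ref{lem:LA} is an instance of the length--area method. Related
estimates by integrals of the distortion against $|w|^{-2}$ are due to Reich and
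Walczak \cite{RW} for moduli of rings, and to Gutlyanski\u{\i} and Martio
\cite{GM} for rotation. We do not settle the question in \cite{Hit} of whether
$2-\sigma$ in \eqref{eq:comp} can be replaced by a multiple of $(2-\sigma)^2$,
and we do not revisit the Cantor-type examples given there.

\section{Prerequisites}

A sense-preserving homeomorphism $f\in W^{1,1}_{\loc}(\C)$ has \emph{finite
distortion} if its Jacobian $J_f$ is locally integrable and
\[
|Df|^2\le K_fJ_f\qquad\text{almost everywhere}
\]
for a measurable function $K_f$ with $1\le K_f<\infty$, which we take as small
as possible. Here $|Df|$ is the operator norm. The distortion is
\emph{$p$-exponentially integrable} if $e^{pK_f}\in L^1_{\loc}$.

Besides the chain rule we use two basic facts on Sobolev functions. A continuous
$W^{1,1}_{\loc}$ function is absolutely continuous on almost every concentric
circle and almost every radial segment of an annulus. Also, a homeomorphism in
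$W^{1,1}_{\loc}$ satisfies $\int(\eta\circ f)|J_f|\,dA\le\int\eta\,dA$ for every
Borel function $\eta\ge0$; see \cite[Appendix~A]{HeK}. We need only the case
\begin{equation}\label{eq:area}
\int_{\{a\le|f|\le b\}}\frac{J_f}{|f|^2}\,dA\le2\pi\log\frac ba,
\qquad 0<a\le b .
\end{equation}

Given a point $z$, we write
\[
k(t)=\frac1{\pi t^2}\int_{B(z,t)}K_f\,dA,\qquad
I(r)=\frac1{2\pi}\int_{r<|w-z|<1}\frac{K_f(w)}{|w-z|^2}\,dA(w).
\]
Inserting $|w-z|^{-2}=1+2\int_{|w-z|}^1t^{-3}\,dt$ and using Fubini's theorem,
we get
\begin{equation}\label{eq:Ik}
I(r)\le\frac{k(1)}2+\int_r^1k(t)\,\frac{dt}t .
\end{equation}

To define the argument, choose a continuous logarithm
\begin{equation}\label{eq:G}
G(\zeta)=\log\big(f(z+e^\zeta)-f(z)\big),\qquad\zeta\in\C,
\end{equation}
and set $\arg(f(z+re^{i\theta})-f(z))=\im G(\log r+i\theta)$ for
$0\le\theta<2\pi$. Up to a bounded term, this is the angle through which the
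image of the segment $[z+re^{i\theta},z+e^{i\theta}]$ winds about $f(z)$. The
choice of branch has no effect on \eqref{eq:rot}.

A \emph{gauge} is a continuous increasing function $h$, defined for small
$t\ge0$, with $h(0)=0$. The associated Hausdorff measure is $H^h$, and $H^s$
corresponds to $h(t)=t^s$. As usual $H^0$ is counting measure. Constants implied
by $O(\cdot)$ may depend on $f$, $z$ and the fixed parameters.

\section{Multifractal spectra}

Theorem~\ref{thm:comp} rests on two lemmas. The first is the standard density
lemma, whose proof we include.

\begin{lemma}\label{lem:dens}
Let $0\le g\in L^1_{\loc}(\C)$ and $\sigma\ge0$. For $H^\sigma$-almost every $z$
there is a finite $C_z$ such that
\[
\int_{B(z,t)}g\,dA\le C_zt^\sigma,\qquad 0<t\le1 .
\]
\end{lemma}

\begin{proof}
The case $\sigma=0$ is trivial. Let $\sigma>0$, and let $E$ be the set of points
of $B(0,R)$ with no such constant. Given $N\ge1$, each point of $E$ is the centre
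of a disc of radius $t<1/N$ on which the integral of $g$ exceeds $Nt^\sigma$. By
the $5r$-covering lemma, there are disjoint discs $B(z_j,t_j)$ of this kind such
that the discs $B(z_j,5t_j)$ cover $E$. Since
\[
\sum_j(10t_j)^\sigma\le\frac{10^\sigma}N\int_{B(0,R+1)}g\,dA,
\]
letting $N\to\infty$ gives $H^\sigma(E)=0$.
\end{proof}

The second lemma bounds the compression at a point by averages of the distortion
around it.

\begin{lemma}\label{lem:LA}
Let $f\colon\C\to\C$ be a homeomorphism of finite distortion with
$K_f\in L^1_{\loc}$. Fix $z$ and put $b=\min_{|w-z|=1}|f(w)-f(z)|$. If
$0<|\lambda|=r<1$, then
\[
\log\frac b{|f(z+\lambda)-f(z)|}\le I(r)+18\pi^2k(r).
\]
\end{lemma}

\begin{proof}
We may assume that $z=f(z)=0$ and that $a=|f(\lambda)|$ is less than $b$. Put
\[
\Delta=\log(b/a),\qquad u=\log\min\{b,\max\{a,|f|\}\}.
\]
The function $u$ is continuous and belongs to $W^{1,1}_{\loc}$. Almost
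everywhere, $|\nabla u|\le\sqrt{K_fJ_f}/|f|$ on $\{a<|f|<b\}$ and $\nabla u=0$
off this set.

On the unit circle $u=\log b$. On the preimage of the segment $[0,f(\lambda)]$
we have $u=\log a$. This preimage is an arc from $0$ to $\lambda$, so it meets
every circle $|w|=t$ with $r/2<t<r$. Start from a meeting point, follow the
circle to $te^{i\theta}$, and then go radially out to $e^{i\theta}$. For almost
all $t$ and $\theta$ this gives
\[
\Delta\le\int_{|w|=t}|\nabla u|\,|dw|
+\int_{r/2}^1|\nabla u(\tau e^{i\theta})|\,d\tau .
\]
Average over $t\in(r/2,r)$ and $\theta\in(0,2\pi)$. As
$\frac2r+\frac1{\pi r}\le\frac3r$, we find
\[
\Delta\le\int_{\D}\rho\,|\nabla u|\,dA,\qquad
\rho(w)=\begin{cases}3/r,&|w|\le r,\\ 1/(2\pi|w|),&r<|w|<1.\end{cases}
\]
By the Cauchy--Schwarz inequality and \eqref{eq:area},
\[
\Delta^2\le\int_{\{a<|f|<b\}}\frac{J_f}{|f|^2}\,dA\int_{\D}K_f\rho^2\,dA
\le2\pi\Delta\Big(\frac{I(r)}{2\pi}+9\pi k(r)\Big).
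\]
Division by $\Delta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
Let $z$ be a point where Lemma~\ref{lem:dens} applies to $g=e^{pK_f}$. Jensen's
inequality gives
\[
e^{pk(t)}\le\frac1{\pi t^2}\int_{B(z,t)}e^{pK_f}\,dA\le C_zt^{\sigma-2},
\qquad 0<t\le1 .
\]
Take logarithms and use \eqref{eq:Ik}. With $L=\log(1/r)$ we obtain, as $r\to0$,
\begin{equation}\label{eq:good}
k(r)\le\frac{2-\sigma}pL+O(1),\qquad I(r)\le\frac{2-\sigma}{2p}L^2+O(L).
\end{equation}
Lemma~\ref{lem:LA} now yields \eqref{eq:comp}.

If $\sigma\in[0,2)$ and $\sigma>2-2p\alpha$, then \eqref{eq:comp} fails at every
point of $A$, so $H^\sigma(A)=0$. Hence $\dim(A)\le2-2p\alpha$. When this number
is negative, the choice $\sigma=0$ shows that $A$ is empty. \qed

\subsection{Proof of Theorem \ref{thm:rot}}
Let $z$ be as in the preceding proof, so that \eqref{eq:comp} and
\eqref{eq:good} hold. After translating, and multiplying $f$ by a positive
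constant, we have $z=f(z)=0$ and $|f|\le1$ on $\overline{\D}$. For small
$r=e^{-L}$ put
\[
X=X(r)=\max_{|w|=r}\log\frac1{|f(w)|}.
\]
Then $0\le X=O(L^2)$ by \eqref{eq:comp}. Since $f(B(0,r))$ contains
$B(0,e^{-X})$, we have $e^{-X}\le|f|\le1$ on the annulus $r<|w|<1$. For any
measurable subset $S$ of this annulus, the Cauchy--Schwarz inequality and
\eqref{eq:area} give
\begin{equation}\label{eq:CS}
\bigg(\frac1{2\pi}\int_S\frac{|Df|}{|f|\,|w|}\,dA\bigg)^2
\le\frac{X(r)}{2\pi}\int_S\frac{K_f}{|w|^2}\,dA .
\end{equation}

We first show, by the usual oscillation argument for open mappings, that the
function $G$ of \eqref{eq:G} varies little on the segment $T=[-L,-L+2\pi i]$. Let
$B_t=B(-L+\pi i,t)$, which contains $T$ for $t\ge4$. As $G$ is continuous and
open, the diameter of $G(\overline{B_t})$ is attained on $G(\partial B_t)$. Thus
$\diam G(T)\le\int_{\partial B_t}|DG|\,|d\zeta|$ for almost every $t\in(4,5)$.
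Integrate in $t$ and substitute $w=e^\zeta$, which is at most two-to-one on
$B_5$. The result is
\[
\diam G(T)\le\int_{B_5}|DG|\,dA
\le2\int_{e^{-5}r<|w|<e^5r}\frac{|Df|}{|f|\,|w|}\,dA .
\]
By \eqref{eq:CS}, used with $e^{-5}r$ in place of $r$, the right side is at most
a constant times $\big(X(e^{-5}r)\,k(e^5r)\big)^{1/2}=O(L^{3/2})$.

Now let $|\lambda|=r$ and $Y=\arg f(\lambda)$. On $T$ the real part of $G$ takes
the value $-X$ and the imaginary part takes the value $Y$. Therefore
$G=-X+iY+O(L^{3/2})$ on all of $T$. For almost every $\theta\in(0,2\pi)$,
\[
|G(-L+i\theta)|\le|G(i\theta)|
+\int_r^1\frac{|Df(te^{i\theta})|}{|f(te^{i\theta})|}\,dt .
\]
Averaging in $\theta$ and applying \eqref{eq:CS} to the whole annulus, we get
\[
\sqrt{X^2+Y^2}\le\sqrt{X\,I(r)}+O(L^{3/2}).
\]
Both $X$ and $I(r)$ are $O(L^2)$, so squaring gives
\[
Y^2\le X\big(I(r)-X\big)+O(L^{7/2})\le\tfrac14I(r)^2+O(L^{7/2}).
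\]
Together with \eqref{eq:good} this proves \eqref{eq:rot}. The dimension bound
follows as before, by taking $\sigma>2-4p\gamma$. \qed

\section{Dimension compression and expansion}

We pass from pointwise estimates to measures by a standard covering argument,
which is also the one used in \cite{Hit}.

\begin{lemma}\label{lem:cover}
Let $F\colon\C\to\C$ be a homeomorphism, $h$ a gauge and $s>0$. Suppose that at
$H^s$-almost every $z$,
\[
|\lambda|^s=O\big(h(|F(z+\lambda)-F(z)|)\big)\qquad\text{as }\lambda\to0 .
\]
Then $H^h(F(A))=0$ implies $H^s(A)=0$.
\end{lemma}

\begin{proof}
For large integers $n$, let $A_n$ be the set of $z\in A$ such that
\[
|w-z|^s\le n\,h(|F(w)-F(z)|)\qquad\text{whenever }|F(w)-F(z)|<1/n .
\]
Since $F^{-1}$ is continuous, these sets cover $H^s$-almost all of $A$. If
$\diam U<1/n$, then $\big(\diam(A_n\cap F^{-1}(U))\big)^s\le n\,h(\diam U)$.
Summing over fine covers of $F(A)$ gives $H^s(A_n)\le nH^h(F(A))=0$.
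\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
Take $\sigma=s$ in \eqref{eq:comp} and extract square roots. At $H^s$-almost
every $z$ we obtain
\[
\bigg(\frac{2p}{2-s}\log\frac1{|f(z+\lambda)-f(z)|}\bigg)^{1/2}
\le\log\frac1{|\lambda|}+O(1).
\]
After multiplying by $-s$ and exponentiating, this is the hypothesis of
Lemma~\ref{lem:cover} for $F=f$ and $h=h_\beta$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}
Choose $q\in(1,p)$ with $qs/(2-s)>b$. Gill's theorem \cite{Gill} states that the
inverse of a planar homeomorphism with $p$-exponentially integrable distortion
has finite distortion, and that this distortion is in $L^q_{\loc}$ for all
$0<q<p$. We may thus apply Lemma~\ref{lem:dens} to $g=K_F^q$, where $F=f^{-1}$.

Form $k$ and $I$ with $K_F$ in place of $K_f$. At $H^s$-almost every $z$,
Jensen's inequality gives $k(r)=O(r^{-(2-s)/q})$, and by \eqref{eq:Ik} the same
bound holds for $I(r)$. Lemma~\ref{lem:LA} yields
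\[
\log\frac1{|F(z+\lambda)-F(z)|}=O\big(|\lambda|^{-(2-s)/q}\big).
\]
This is the hypothesis of Lemma~\ref{lem:cover} for the gauge
$\tilde h(t)=\log^{-qs/(2-s)}(1/t)$. Since $\tilde h(t)/h(t)\to0$ as $t\to0$ and
$H^h(A)<\infty$, we have $H^{\tilde h}(A)=0$. The lemma, applied to the set
$f(A)$, gives $H^s(f(A))=0$. \qed

\section{Examples}\label{sec:ex}

The two examples below justify what was said about constants in the
introduction. The proofs above do not depend on them.

The first is a variant of the radial mappings in \cite{HitRot}. For $\re c>0$
and $\ell=\log(1/|w|)$, let
\[
f_c(w)=w\,e^{-c\ell^2}\qquad\text{for }0<|w|<1,
\]
and let $f_c(w)=w$ elsewhere. This is a Lipschitz homeomorphism. In logarithmic
coordinates its partial derivatives in the punctured disc are $1+2c\ell$ and
$i$, so there
\[
K_{f_c}\le\frac{1+|1+2c\ell|^2}{1+2\ell\re c}\le2+\frac{2|c|^2}{\re c}\,\ell .
\]
Hence $e^{pK_{f_c}}$ is locally integrable whenever $p|c|^2<\re c$. Letting $c$
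increase to $1/p$ shows that $\bar C\ge1$ in \eqref{eq:HK}, and that the leading
constant in \eqref{eq:comp} is sharp for $\sigma=0$. Taking $c=(1+i)t$ with $t$
increasing to $1/(2p)$ shows the same for \eqref{eq:rot}.

The second concerns $\tilde C$, which in \cite{Hit} is a constant such that
\[
M(\Gamma)\ge\tilde C\log\Big(1+\frac{\min\{\diam E,\diam F\}}{\dist(E,F)}\Big)
\]
whenever $\Gamma$ is the family of paths joining disjoint continua $E$ and $F$.
The modulus $M(\Gamma)$ is the infimum of $\int\rho^2\,dA$ over Borel functions
$\rho\ge0$ whose integral along each locally rectifiable path of $\Gamma$ is at
least $1$. Take $E=[1,R]$ and $F=[-R,-1]$. Let $\rho(w)=1/(\pi|w|)$ on the annulus
$e^{-\pi}<|w|<e^\pi R$, and $\rho=0$ elsewhere. A path from $E$ to $F$ that stays
in the annulus changes $\arg w$ by at least $\pi$, and one that leaves it first
changes $\log|w|$ by at least $\pi$. Therefore
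\[
\tilde C\log\frac{R+1}2\le\int\rho^2\,dA=\frac2\pi\log R+4,
\]
and letting $R\to\infty$ gives $\tilde C\le2/\pi$.

\begin{thebibliography}{99}

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause and E. Saksman,
\emph{Bilipschitz and quasiconformal rotation, stretching and multifractal
spectra}, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), 113--154.

\bibitem{CH} A. Clop and D. A. Herron, \emph{Mappings with subexponentially
integrable distortion: modulus of continuity, and distortion of Hausdorff
measure and Minkowski content}, Illinois J. Math. 57 (2013), 965--1008.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{Gill} J. T. Gill, \emph{Integrability of derivatives of inverses of
maps of exponentially integrable distortion in the plane}, J. Math. Anal. Appl.
352 (2009), 762--766.

\bibitem{GM} V. Gutlyanski\u{\i} and O. Martio, \emph{Rotation estimates and
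spirals}, Conform. Geom. Dyn. 5 (2001), 6--20.

\bibitem{HeK} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite
distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{HK} D. A. Herron and P. Koskela, \emph{Mappings of finite distortion:
gauge dimension of generalized quasicircles}, Illinois J. Math. 47 (2003),
1243--1259.

\bibitem{HitRot} L. Hitruhin, \emph{Pointwise rotation for mappings with
exponentially integrable distortion}, arXiv:1512.07447.

\bibitem{HitInt} L. Hitruhin, \emph{Joint rotational and stretching multifractal
spectra of mappings with integrable distortion}, Rev. Mat. Iberoam. 35 (2019),
1649--1675.

\bibitem{Hit} L. Hitruhin, \emph{Dimension compression and expansion under
homeomorphisms with exponentially integrable distortion}, arXiv:2203.12890.

\bibitem{RW} E. Reich and H. R. Walczak, \emph{On the behavior of quasiconformal
mappings at a point}, Trans. Amer. Math. Soc. 117 (1965), 338--351.

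\bibitem{Zap} A. Zapadinskaya, \emph{Generalized dimension compression under
mappings of exponentially integrable distortion}, Cent. Eur. J. Math. 9 (2011),
356--363.

\end{thebibliography}

\end{document}
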